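\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem{prop}{Proposition}
\newtheorem{lem}[prop]{Lemma}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\B}{\mathbb B}
\newcommand{\F}{\mathcal F}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\id}{\mathrm{id}}
\newcommand{\cb}{\mathrm{cb}}
\newcommand{\wT}{\widetilde T}

\title[A short proof of the Houdayer--Ricard theorems]
{A short proof of the Houdayer--Ricard theorems\\ on free Araki--Woods factors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Houdayer and Ricard proved that every free Araki--Woods factor has the complete
metric approximation property, and that its diffuse non-hyperfinite subalgebras
with expectation have no Cartan subalgebra. We give short proofs of both
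theorems in full generality. The first follows from a telescoping formula for
second quantization. For the second, we use the same maps to construct directly
a conditional expectation from the algebra of all bounded operators. We use no
continuous core, malleable deformation or intertwining by bimodules, and we
quote no weak compactness theorem.
\end{abstract}

\maketitle

\section{Introduction}

Let $(U_t)$ be a strongly continuous orthogonal representation of $\R$ on a
separable real Hilbert space $H_\R$. Let $H$ be the complexification, with
conjugation $c$. Write $U_t=e^{itD}$ with $D$ self-adjoint, so that $cDc=-D$,
and put
\[
K=f(D)H_\R,\qquad\text{where } f(s)=\Big(\frac{2}{1+e^{-s}}\Big)^{1/2}.
\]
Let $\F=\bigoplus_{i\ge0}H^{\otimes i}$ be the full Fock space, where
$H^{\otimes0}=\C\Omega$, and let $p_i$ be the projection onto $H^{\otimes i}$.
For $\xi\in H^{\otimes i}$ define $\ell(\xi)\eta=\xi\otimes\eta$, with
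$\ell(\Omega)=1$. Shlyakhtenko's \emph{free Araki--Woods algebra} \cite{Sh97} is
\[
M=\Gamma(H_\R,U_t)''=\{W(\xi):\xi\in K\}'',\qquad W(\xi)=\ell(\xi)+\ell(\xi)^*.
\]
A \emph{Cartan subalgebra} of a von Neumann algebra $N$ is a maximal abelian
subalgebra that is the range of a faithful normal conditional expectation and
whose normalizing unitaries generate $N$.

We prove the two main theorems of Houdayer and Ricard
\cite[Theorems A and B]{HR}, with no restriction on $(U_t)$.

\begin{theoremA}
$M$ has the complete metric approximation property: there are normal finite
rank complete contractions $M\to M$ converging pointwise $*$-strongly to the
identity.
\end{theoremA}

\begin{theoremB}
Let $N\subset M$ be a diffuse von Neumann subalgebra with a faithful normal
conditional expectation $E_N:M\to N$. Then $N$ is hyperfinite or $N$ has no
Cartan subalgebra.
\end{theoremB}

Connes' full type $\mathrm{III}_1$ Bernoulli crossed products have Cartan
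subalgebras and are not hyperfinite. So Theorem B shows at once that they do not
embed into $M$ with expectation, which is \cite[Corollary C]{HR}.

\subsection*{Previous proofs}
The proof of Theorem A in \cite{HR} follows Haagerup's scheme \cite{Ha79}: it
truncates in word length the second quantizations of finite rank contractions.
It does not need the full classification of radial multipliers given there. It
does need the universal property of the Toeplitz algebra, a polynomial bound on
the length projections (from \cite{HSS} or by the method of \cite{RX}), and a
duality argument to extend maps normally to $M$. Avsec, Brannan and Wasilewski
\cite{ABW} extended the theorem to $q$-Araki--Woods algebras, using an
ultraproduct transference argument.

Absence of Cartan subalgebras is due to Voiculescu \cite{Vo} for free group
factors, and to Shlyakhtenko \cite{Sh00} for the free Araki--Woods factors of
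type $\mathrm{III}_\lambda$, $0<\lambda<1$. Ozawa and Popa \cite{OP} proved
that free group factors are strongly solid. The proof of Theorem B in \cite{HR}
runs their argument in finite corners of the continuous core, with a malleable
deformation and semifinite intertwining techniques. Isono \cite{Is15} gave a
criterion of Akemann--Ostrand type for absence of Cartan subalgebras, which also
passes through the core. Boutonnet, Houdayer and Vaes \cite{BHV} strengthened
Theorem B to strong solidity of $M$, by extending weak compactness to stable
normalizers in the core. Isono \cite{Is26} recently proved strong solidity for
all $q$-Araki--Woods factors, combining that weak compactness argument with a
boundary property and a malleable deformation. For finite von Neumann algebras,
there are boundary arguments that rule out weakly compact Cartan subalgebras
\cite{BIP,DKEP}; see also \cite{DP}.

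\subsection*{What is new}
The contribution is the proofs. Both rest on the following proposition, in which
$\cT$ is the unital C$^*$-algebra generated by $\{\ell(\xi):\xi\in H\}$ and
``ucp'' means unital completely positive.

\begin{prop}\label{key}
There is a sequence of normal ucp maps $\Phi_n:\B(\F)\to\B(\F)$ such that
\begin{itemize}
\item[(a)] $\Phi_n(M)\subset M$, and $\Phi_n(y)\to y$ $*$-strongly for every
$y\in M$;
\item[(b)] each $\Phi_n$ is a limit in cb norm of normal finite rank maps that
leave $M$ invariant;
\item[(c)] $\Phi_n(\B(\F))\subset\cT$.
\end{itemize}
\end{prop}

On $M$, the maps $\Phi_n$ are second quantizations as in \cite{HR}, where (a)
and (b) are proved for the restrictions to $M$. We make two simplifications.

\begin{enumerate}
\item We define second quantization on all of $\B(\F)$ by one telescoping
identity, \eqref{tele} below. One side is visibly completely positive. The other
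expands into normal finite rank maps whose cb norms decay geometrically. This
replaces all three ingredients of the proof of Theorem A listed above, and it
gives (c) as well.
\item We prove Theorem B from the ucp maps $\Phi_n$ themselves, instead of from
Theorem A. They turn each character of a Cartan subalgebra into a normal state
on $M$. Complete positivity makes these states almost equivariant, with an
estimate that holds at each character. No trace or invariant measure enters this
estimate, so the continuous core and the machinery used inside it are not
needed.
\end{enumerate}

Several ideas are borrowed. The shift $\rho$ of Section \ref{secA} is used for
radial multipliers in \cite{HM}, following \cite{HSS}. Passing from almost
invariant states to their square roots is the idea behind weak compactness
\cite{OP}. Commutation modulo compact operators comes from \cite{Oz}; see
\cite[Appendix C]{HI} for $M$. Step 3 of Section \ref{secB} adapts an argument
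of \cite{BIP,DKEP}, and Step 4 is a form of the classical passage from an
invariant mean to injectivity (cf.\ \cite{CFW}). We do not reprove the further
results of \cite{HR} on continuous cores and exact multiplier norms, or the
strong solidity theorem of \cite{BHV}.

\subsection*{Background used}
Inner products are linear in the first variable, and
$\theta_{\xi,\eta}=\langle\,\cdot\,,\eta\rangle\xi$. Besides textbook facts on
von Neumann algebras and completely positive maps, we use the following.

\begin{itemize}
\item[(F1)] The vector $\Omega$ is cyclic and separating for $M$, with modular
conjugation
$J(\xi_1\otimes\dots\otimes\xi_m)=c\xi_m\otimes\dots\otimes c\xi_1$
\cite[Section 3]{Sh97}.
\item[(F2)] The standard form \cite{Ha75}, \cite[Chapter IX]{Ta}. Let a von
Neumann algebra $Q$ have a cyclic separating unit vector $\zeta$, with modular
conjugation $J$. The natural cone is the closure of $\{yJyJ\zeta:y\in Q\}$.
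Every normal state $\mu$ is the vector state of a unique $\xi_\mu$ in this cone.
For normal states $\mu,\nu$ and unitaries $u\in Q$,
\[
J\xi_\mu=\xi_\mu,\qquad uJuJ\,\xi_\mu=\xi_{\mu(u^*\,\cdot\,u)},\qquad
\|\xi_\mu-\xi_\nu\|^2\le\|\mu-\nu\|.
\]
If $a$ is in the centralizer of the vector state of $\zeta$, then
$JaJ\zeta=a^*\zeta$.
\item[(F3)] An injective von Neumann algebra with separable predual is
hyperfinite \cite{Co}, \cite[Chapter XVI]{Ta}.
\end{itemize}
Theorem A uses only that $\Omega$ is separating. Fact (F3), which \cite{HR} also
needs, is used only in our last sentence.

\section{Proofs of Proposition \ref{key} and Theorem A}\label{secA}

The following lemma is from \cite{HR}. We prove it by rounding the generator, a
device also used in \cite{Nou}.

\begin{lem}\label{contr}
There are finite rank operators $T_n$ on $H$ with $\|T_n\|<1$, $T_nK\subset K$
and $T_n\to1$ strongly.
\end{lem}

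\begin{proof}
Fix $\varepsilon>0$, and let $g(s)$ be $s$ rounded towards $0$ to a multiple of
$\varepsilon$. Then $D_\varepsilon=g(D)$ has an orthonormal basis of
eigenvectors $\eta_k$. Since $g$ is odd, the $c\eta_k$ are eigenvectors too.
Hence the projections $q$ onto $\operatorname{span}\{\eta_k,c\eta_k:k\le m\}$
preserve $H_\R$, commute with $f(D_\varepsilon)$, and increase to $1$ with $m$.

Let $C$ be the function $f/(f\circ g)$ applied to $D$, so that
$f(D)=Cf(D_\varepsilon)$. Since $\log f$ is $\frac12$-Lipschitz,
$e^{-\varepsilon/2}\le C\le e^{\varepsilon/2}$. Put
$T=e^{-2\varepsilon}CqC^{-1}$. Then $\|T\|\le e^{-\varepsilon}$ and
$Tf(D)=e^{-2\varepsilon}f(D)q$, so $TK\subset K$. Also $\|T-q\|\to0$ as
$\varepsilon\to0$, uniformly in $q$. To obtain $T_n$, take $\varepsilon=1/n$ and
a projection $q$ that moves the first $n$ terms of a fixed dense sequence in $H$
by less than $1/n$.
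\end{proof}

\begin{proof}[Proof of Proposition \ref{key}]
Fix $n$, and write $T=T_n$ and $\wT=\bigoplus_{i\ge0}T^{\otimes i}$. Splitting
off the last tensor factor gives $\F=\C\Omega\oplus(\F\otimes H)$. Define normal
completely positive maps on $\B(\F)$ by
\[
\rho(x)=0\oplus(x\otimes1_H),\qquad \gamma(x)=\wT x\wT^*.
\]
The operator $\rho^m(x)$ vanishes on tensors of length less than $m$, so
$\rho^m(x)\to0$ strongly.

\smallskip\noindent\emph{Definition of $\Phi_n$.}
Since $\wT=1\oplus(\wT\otimes T)$, we have
\[
(\rho\gamma-\gamma\rho)(x)=0\oplus\big(\gamma(x)\otimes(1-TT^*)\big),
\]
so $\rho\gamma-\gamma\rho$ is completely positive. Consider the identity
\begin{equation}\label{tele}
\gamma+\sum_{k=0}^{m-1}\rho^k(\rho\gamma-\gamma\rho)
=\sum_{k=0}^{m-1}\rho^k\gamma\,(\id-\rho)+\rho^m\gamma .
\end{equation}
The left side is an increasing sequence of completely positive maps. Since
$1-\rho(1)=p_0$, the right side sends $1$ to
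$p_0+\dots+p_{m-1}+\rho^m\gamma(1)$, which tends strongly to $1$. So these maps
converge pointwise strongly to a ucp map
\begin{equation}\label{defPhi}
\Phi_n(x)=\sum_{k\ge0}\rho^k\gamma\big(x-\rho(x)\big).
\end{equation}

\smallskip\noindent\emph{Expansion into finite rank maps.}
For $z\in p_i\B(\F)p_j$, put $L(z)=\sum_{k\ge0}\rho^k(z)$. This is the direct
sum of the operators $z\otimes1:H^{\otimes(j+k)}\to H^{\otimes(i+k)}$, so $L$ is
a normal complete isometry on $p_i\B(\F)p_j$. Moreover,
\begin{equation}\label{L}
(\id-\rho)L(z)=z,\qquad
L(\theta_{\xi,\eta})=\ell(\xi)\ell(\eta)^*
\quad(\xi\in H^{\otimes i},\ \eta\in H^{\otimes j}).
\end{equation}
Define normal maps
\[
\Phi^{ij}(x)=L\big(\wT p_i\,(x-\rho(x))\,p_j\wT^*\big).
\]
The operator $\wT p_i$ has finite rank and norm $\|T\|^i$. Hence $\Phi^{ij}$ has
finite rank, takes values in $\cT$ by \eqref{L}, and satisfies
\[
\|\Phi^{ij}\|_{\cb}\le2\|T\|^{i+j}.
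\]
Thus $\sum_{i,j}\Phi^{ij}$ converges absolutely in cb norm. Its sum is $\Phi_n$:
multiplied by $p_a$ on the left and $p_b$ on the right, both
$\sum_{i,j}\Phi^{ij}(x)$ and \eqref{defPhi} become
$\sum_{k\le\min(a,b)}\rho^k\big(p_{a-k}\gamma(x-\rho(x))p_{b-k}\big)$.
So $\Phi_n$ is normal and (c) holds.

\smallskip\noindent\emph{Restriction to $M$.}
For $\xi_1,\dots,\xi_m\in K$ define the Wick word
\[
W(\xi_1,\dots,\xi_m)=\sum_{k=0}^m
\ell(\xi_1)\cdots\ell(\xi_k)\,\ell(\xi_{k+1})^*\cdots\ell(\xi_m)^*,
\]
the empty word being $1$. The relation
$\ell(\xi_0)^*\ell(\xi_1)=\langle\xi_1,\xi_0\rangle1$ gives
\[
W(\xi_0)W(\xi_1,\dots,\xi_m)
=W(\xi_0,\dots,\xi_m)+\langle\xi_1,\xi_0\rangle W(\xi_2,\dots,\xi_m).
\]
By induction, the Wick words span the unital $*$-algebra generated by the
$W(\xi)$, which is $\sigma$-weakly dense in $M$.

By \eqref{L}, $\Phi^{ij}$ sends $\ell(\xi)\ell(\eta)^*$ to
$\ell(\wT\xi)\ell(\wT\eta)^*$ if the tensors $\xi,\eta$ have lengths $i,j$, and
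to $0$ if they have any other pair of lengths. So the normal finite rank map
$\sum_{i+j\le d}\Phi^{ij}$ sends $W(\xi_1,\dots,\xi_m)$ to
$W(T\xi_1,\dots,T\xi_m)$ if $m\le d$, and to $0$ otherwise. As $TK\subset K$, it
leaves $M$ invariant. This proves (b) and $\Phi_n(M)\subset M$.

Finally, $\Phi_n(y)\Omega=\wT_n\,y\Omega$ for Wick words $y$, hence for all
$y\in M$ by normality. So $\Phi_n(y)\Omega\to y\Omega$. Since the sequence
$(\Phi_n(y))$ is bounded in $M$ and $\Omega$ is cyclic for $M'$, we get
$\Phi_n(y)\to y$ strongly. The same holds for $y^*$, which proves (a).
\end{proof}

\begin{proof}[Proof of Theorem A]
By (b), there are normal finite rank maps $\Theta_n:M\to M$ with
$\|\Theta_n-\Phi_n|_M\|_{\cb}\le1/n$. The maps $(1+1/n)^{-1}\Theta_n$ are
complete contractions. By (a) they converge pointwise $*$-strongly to the
identity.
\end{proof}

\section{Proof of Theorem B}\label{secB}

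Suppose that $A\subset N$ is a Cartan subalgebra, with expectation
$E_A:N\to A$. Let $G$ be the group of unitaries of $N$ that normalize $A$. We
will construct a conditional expectation $\B(\F)\to N$.

We begin with two standard remarks. First, $A$ is diffuse: if $e$ were a minimal
projection of $A$, then $\C e$ would be maximal abelian in $eNe$, so $e$ would
be minimal in $N$. Second, $E_A$ is the only normal conditional expectation
$N\to A$. Indeed, for $y\in N$, any such expectation is constant on the
$\sigma$-weakly closed convex hull of $\{wyw^*:w\in A\text{ unitary}\}$, and
this hull meets $A'\cap N=A$ by the Markov--Kakutani theorem. Consequently
$E=E_A\circ E_N:M\to A$ satisfies
\begin{equation}\label{Eeq}
E(u^*yu)=u^*E(y)u\qquad(y\in M,\ u\in G).
\end{equation}

Let $R$ be the unital $*$-algebra generated by the $JW(\xi)J$, $\xi\in K$. It is
$\sigma$-weakly dense in $M'$. Consider the C$^*$-algebra
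\[
\cS=\{x\in\B(\F): xb-bx\text{ is compact for all }b\in R\}.
\]
Clearly $M\subset\cS$. By (F1), $JW(\xi)J=r(c\xi)+r(c\xi)^*$, where $r(\eta)$ is
tensoring by $\eta$ on the right. For $\xi,\eta\in H$ we have
$[r(\eta),\ell(\xi)]=0$ and $[r(\eta)^*,\ell(\xi)]=\langle\xi,\eta\rangle p_0$.
Hence $\cT\subset\cS$.

\subsection*{Step 1: a conditional expectation $P:\B(\F)\to A$}
Identify $A$ with $C(X)$, where $X$ is the compact space of all characters of
$A$. For $\chi\in X$ define a state on $M$ by
\[
\mu_{n,\chi}=\chi\circ E\circ\Phi_n|_M .
\]
Although $\chi$ is not normal, $\mu_{n,\chi}$ is normal and depends norm
continuously on $\chi$. To see this, replace $\Phi_n|_M$ by a normal finite rank
map $\sum_k\varphi_k(\cdot)y_k$, with $\varphi_k\in M_*$ and $y_k\in M$. The
result is the continuous function $\chi\mapsto\sum_k\chi(E(y_k))\varphi_k$ from
$X$ to $M_*$. By (b), $\chi\mapsto\mu_{n,\chi}$ is a uniform limit of such
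functions.

Let $\xi_{n,\chi}\in\F$ be the vector of $\mu_{n,\chi}$ in the natural cone. It
is continuous in $\chi$ by (F2). So we can define ucp maps
\[
P_n:\B(\F)\to C(X)=A,\qquad
P_n(x)(\chi)=\langle x\xi_{n,\chi},\xi_{n,\chi}\rangle .
\]
For $y\in M$ we have $P_n(y)=P_n(Jy^*J)=E(\Phi_n(y))$, because
$J\xi_{n,\chi}=\xi_{n,\chi}$. Let $P:\B(\F)\to A$ be a pointwise $\sigma$-weak
cluster point of $(P_n)$. It is ucp, and by (a),
\begin{equation}\label{marg}
P(y)=P(Jy^*J)=E(y)\qquad(y\in M).
\end{equation}
In particular, $P$ is a conditional expectation onto $A$, and it is normal on
$M$ and on $M'$.

\subsection*{Step 2: equivariance under $uJuJ$}
Fix $u\in G$ and put $\hat u=uJuJ$. We claim that
\begin{equation}\label{two}
P(\hat u^*x\hat u)=u^*P(x)u\qquad(x\in\B(\F)).
\end{equation}
Put $d_n=E\big(2-u^*\Phi_n(u)-\Phi_n(u)^*u\big)$. These are positive elements of
$A$, and they tend $\sigma$-weakly to $0$ by (a).

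Fix $n$ and $\chi$, and let $\chi^u=\chi(u^*\cdot u)\in X$. Form the Stinespring
Hilbert space from the algebraic tensor product $M\odot M$ and the positive form
\[
\langle y_1\otimes z_1,\,y_2\otimes z_2\rangle
=(\chi\circ E)\big(z_2^*\,\Phi_n(y_2^*y_1)\,z_1\big),
\]
with $M$ acting by left multiplication on the first factor. The unit vector
$u\otimes1$ gives the state $\mu_{n,\chi}(u^*\cdot u)$. By \eqref{Eeq}, the unit
vector $1\otimes u$ gives the state $\mu_{n,\chi^u}$. Also
$\|u\otimes1-1\otimes u\|^2=\chi(d_n)$. Therefore, by (F2),
\[
\|\hat u\,\xi_{n,\chi}-\xi_{n,\chi^u}\|^2
\le\|\mu_{n,\chi}(u^*\cdot u)-\mu_{n,\chi^u}\|
\le2\chi(d_n)^{1/2}.
\]
The values of $P_n(\hat u^*x\hat u)$ and $u^*P_n(x)u$ at $\chi$ are the vector
states of $\hat u\,\xi_{n,\chi}$ and $\xi_{n,\chi^u}$ applied to $x$. Since
$\chi$ was arbitrary, we obtain the following inequality in $A$:
\[
\big|P_n(\hat u^*x\hat u)-u^*P_n(x)u\big|\le2\sqrt2\,\|x\|\,d_n^{1/4}.
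\]
For every normal state $\omega$ on $A$ we have
$\omega(d_n^{1/4})\le\omega(d_n)^{1/4}\to0$. This proves \eqref{two}.

\subsection*{Step 3: equivariance under $u$ on $\cS$}
First, $P$ vanishes on compact operators. Indeed, let $\xi\in\F$, and let
$e_1,\dots,e_m\in A$ be projections with sum $1$. Since $P$ is $A$-bimodular and
$A$ is abelian,
\[
\|P(\theta_{\xi,\xi})\|
=\Big\|P\Big(\sum_ke_k\theta_{\xi,\xi}e_k\Big)\Big\|\le\max_k\|e_k\xi\|^2 .
\]
The right side can be made arbitrarily small because $A$ is diffuse. The
operators $\theta_{\xi,\xi}$ span a dense subspace of the compact operators, so
the assertion follows.

Next we show that $P(v^*xv)=P(x)$ for $x\in\cS$ and every unitary $v\in M'$. For
$b\in R$ the operator $v^*(xb-bx)$ is compact. So, with $z=v-b$,
\[
P(v^*xv-x)=P(v^*xz)-P(v^*zx).
\]
Let $\varphi=\omega\circ P$, where $\omega$ is a normal state on $A$. The
Cauchy--Schwarz inequality gives
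\[
|\varphi(v^*xv-x)|\le\|x\|\big(\varphi(z^*z)^{1/2}+\varphi(v^*zz^*v)^{1/2}\big).
\]
By Kaplansky's density theorem, we can let $b\to v$ $*$-strongly along a bounded
net in $R$. The right side then tends to $0$, because $\varphi$ is normal on
$M'$ by \eqref{marg}. Hence $P(v^*xv)=P(x)$.

Apply this with $v=JuJ$ to the element $u^*xu\in\cS$. Together with \eqref{two},
it gives
\begin{equation}\label{one}
P(u^*xu)=u^*P(x)u\qquad(x\in\cS,\ u\in G).
\end{equation}

\subsection*{Step 4: a conditional expectation onto $N$}
Fix a faithful normal state $\tau$ on $A$. Let $\psi=\tau\circ P|_{\cS}$, with
GNS representation $\pi$ and cyclic vector $\zeta$. The state
$\psi|_M=\tau\circ E$ is faithful and normal. So we may identify $N$ with its
image on $L^2(N)=\overline{\pi(N)\zeta}$, where $\zeta$ is cyclic and
separating. Let $J_N$ be the modular conjugation.

Let $\Psi:\cS\to\B(L^2(N))$ be the compression of $\pi$. Thus
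\[
\langle\Psi(x)y\zeta,z\zeta\rangle=\psi(z^*xy)\qquad(x\in\cS,\ y,z\in N).
\]
The map $\Psi$ is ucp and $N$-bimodular, is the identity on $N$, and is normal
on $M$. Since $\psi(a^*xa)=\tau(a^*P(x)a)$ for $a\in A$, we also have
\begin{equation}\label{comp}
\langle\Psi(x)\eta,\eta\rangle=\langle P(x)\eta,\eta\rangle
\qquad\big(x\in\cS,\ \eta\in\overline{A\zeta}=L^2(A,\tau)\big).
\end{equation}

We claim that $\Psi(\cS)\subset N$. Fix $u\in G$ and put $v=J_NuJ_N$. By the
Radon--Nikodym theorem, the state $\tau(u^*\cdot u)$ on $A$ is the vector state
of some $\eta\in L^2(A,\tau)_+$. By \eqref{comp} and \eqref{Eeq}, the vector
state of $\eta$ on $N$ is $\psi(u^*\cdot u)$. As $A$ centralizes $\psi|_N$, we
have $aa^*\zeta=aJ_NaJ_N\zeta$ for $a\in A$, so $L^2(A,\tau)_+$ lies in the
natural cone of $N$. The uniqueness in (F2) now gives $\eta=uv\zeta$. Hence, for
$x\in\cS$, \eqref{comp} and \eqref{one} yield
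\begin{align*}
\langle\Psi(x)v\zeta,v\zeta\rangle
&=\langle\Psi(uxu^*)\eta,\eta\rangle
=\langle uP(x)u^*\eta,\eta\rangle\\
&=\langle P(x)v\zeta,v\zeta\rangle
=\langle P(x)\zeta,\zeta\rangle
=\langle\Psi(x)\zeta,\zeta\rangle .
\end{align*}
Replace $x$ by $z^*xy$ with $y,z\in N$. Since $v$ commutes with $N$, we get
$v^*\Psi(x)v=\Psi(x)$. As $G$ generates $N$, these unitaries $v$ generate
$J_NNJ_N=N'$. So $\Psi(x)\in N$, as claimed.

By (c), each $\Phi_n$ takes values in $\cT\subset\cS$. We therefore have ucp
maps $\Psi\circ\Phi_n:\B(\F)\to N$. For $y\in N$, property (a) and normality of
$\Psi|_M$ give $\Psi(\Phi_n(y))\to y$ $\sigma$-weakly. Any pointwise
$\sigma$-weak cluster point of $(\Psi\circ\Phi_n)$ is thus a conditional
expectation of $\B(\F)$ onto $N$. So $N$ is injective, and it is hyperfinite by
(F3). \qed

\end{document}
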